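\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pred}{\mathfrak{p}}
\renewcommand{\succ}{\mathfrak{s}}

\begin{document}

\title[Endpoint bounds for the adjoint Riesz transform]{Sharp endpoint bounds for the adjoint Riesz transform on flow trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

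\begin{abstract}
We prove that the adjoint of the Riesz transform of the flow Laplacian maps the atomic Hardy space $H^1$ into $L^{1,\infty}$ on every flow tree, with an absolute constant. This is an endpoint form of the $L^p$-boundedness theorem of Levi, Martini, Santagati, Tabacco and Vallarino, and it is new already on homogeneous trees, where both the $H^1\to L^1$ and the weak type $(1,1)$ bounds are known to fail.
We also characterize the flow trees on which the adjoint is of weak type $(1,1)$: its weak type norm is comparable to an explicit geometric quantity, which measures the porosity of the set of branching vertices.
A weak type $L\log L$ inequality holds on every flow tree, and we show that it is optimal on each locally doubling flow tree where weak type $(1,1)$ fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an infinite, locally finite tree with graph distance $d$, oriented towards a fixed boundary point. Each vertex $x$ has one neighbour $\pred(x)$ in the direction of that point, its predecessor; the other neighbours form the set $\succ(x)$ of its successors. We fix a level function $\ell:T\to\ZZ$ with $\ell\circ\pred=\ell+1$. We write $\succ^n(x)=\{y:\pred^n(y)=x\}$, and $y\le x$ if $y\in\succ^n(x)$ for some $n\ge0$. A \emph{flow measure} is a function $m:T\to(0,\infty)$ such that
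\[
m(x)=\sum_{y\in\succ(x)}m(y)\qquad\forall x\in T,
\]
and $(T,m)$ is then called a \emph{flow tree}. The measure $m$ is \emph{locally doubling} if and only if $\sup_x m(\pred(x))/m(x)<\infty$ \cite{LSTV}. The basic example is the homogeneous tree $T_q$, where every vertex has $q\ge2$ successors, with the canonical flow measure $\mu(x)=q^{\ell(x)}$. The flow gradient, the flow Laplacian and the Riesz transform are
\[
\nabla f=f-f\circ\pred,\qquad \opL=\tfrac12\nabla^*\nabla,\qquad \Rz=\nabla\opL^{-1/2},
\]
where adjoints are taken in $L^2(m)$.

On $(T_q,\mu)$, Hebisch and Steger \cite{HS} showed that $\Rz$ is of weak type $(1,1)$ and bounded on $L^p$ for $p\in(1,2]$. Levi, Martini, Santagati, Tabacco and Vallarino \cite[Theorem 1.1]{LMSTV} extended the range to $p\in(1,\infty)$, by proving that $\Rz^*$ is bounded on $L^p$ for $p\in(1,2)$. Their theorem was generalized to all flow trees in \cite{MSTV}. The weak type $(1,1)$ of $\Rz$ is now also known on all flow trees: see Ba\~nuelos, Hormozi and Volberg \cite[Corollary 6.5]{BHV}, and the work of Conde Alonso, Martini and Vallarino described in \cite[Section 1]{Liu}.

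At the other end of the range, that is, for $\Rz^*$ and $p=1$, the known results are negative. On $(T_q,\mu)$ the operator $\Rz^*$ does not map the atomic Hardy space into $L^1$ \cite[Section 4]{LMSTV}. The question of its weak type $(1,1)$, raised in \cite{LMSTV,MSTV}, was recently answered in the negative by Liu \cite[Theorem 1.2]{Liu}, following a counterexample of Hormozi in the continuous setting. As far as we know, no positive endpoint result for $\Rz^*$ on $(T_q,\mu)$ has appeared; compare \cite[Table 1]{Liu}.

\smallskip

The purpose of this paper is to supply such results. For $x\in T$ and an integer $h\ge1$, we call
\[
Q(x,h)=\{y\le x: d(x,y)<h\}
\]
a \emph{box}; its measure is $h\,m(x)$. An \emph{atom} is a function with integral zero which is supported in a box $Q$ and bounded in modulus by $1/m(Q)$. The space $H^1(m)$ consists of the sums $\sum_i c_ia_i$, where the $a_i$ are atoms and $\sum_i|c_i|<\infty$, with the usual infimum norm. Each admissible trapezoid of \cite{LMSTV,LSTV} fills at least half of a box, so $H^1(m)$ continuously contains the Hardy space used in those papers.

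\begin{theorem}\label{t:hardy}
There is an absolute constant $C$ such that, on every flow tree,
\[
\|\Rz^*f\|_{L^{1,\infty}(m)}\le C\|f\|_{H^1(m)}\qquad\forall f\in H^1(m).
\]
If some vertex has more than one successor, then $L^{1,\infty}(m)$ cannot be replaced by any Lorentz space $L^{1,r}(m)$ with $r<\infty$.
\end{theorem}

For locally doubling $m$, and in particular on $(T_q,\mu)$, real interpolation with $L^2$ \cite[Section 5]{LSTV} turns Theorem \ref{t:hardy} into the $L^p$-boundedness of $\Rz$ for $p>2$. Theorem \ref{t:hardy} also contains the second positive result of \cite{LMSTV}, the weak type $(1,1)$ of the adjoint horizontal Riesz transforms (see Remark \ref{r:horizontal}).

Next we determine exactly when $H^1(m)$ can be replaced by $L^1(m)$. Let $\cB$ be the set of \emph{branching vertices}, those with at least two successors. Set $\delta(y)=1+d(y,\cB)$ and
\[
\Lambda(T,m)=\sup_{x\in T,\ h\ge1}\ \frac1{m(Q(x,h))}\sum_{y\in Q(x,h)}\log_2^+\Bigl(\frac h{\delta(y)}\Bigr)\,m(y).
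\]
If $\cB=\emptyset$, that is, $T=\ZZ$, we put $\delta\equiv\infty$ and $\Lambda=0$. The finiteness of $\Lambda$ is a porosity condition: it says that most of each box lies at a distance from $\cB$ which is at least a fixed fraction of the height of the box.

\begin{theorem}\label{t:weak}
The operator $\Rz^*$ is of weak type $(1,1)$ on a flow tree $(T,m)$ if and only if $\Lambda(T,m)<\infty$. More precisely, for an absolute constant $C$,
\[
C^{-1}\bigl(1+\Lambda(T,m)\bigr)\le\|\Rz^*\|_{L^1(m)\to L^{1,\infty}(m)}\le C\bigl(1+\Lambda(T,m)\bigr).
\]
\end{theorem}

On $T_q$ one has $\delta\equiv1$, so $\Lambda=\infty$ for every flow measure; the case of the canonical flow is Liu's theorem. In general the answer is not governed by the size of the degrees or by the speed of volume growth (see Section \ref{ss:examples}). Our last result identifies the Orlicz substitute for weak type $(1,1)$, and shows that locally doubling flow trees admit no intermediate behaviour.

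\begin{theorem}\label{t:orlicz}
Let $(T,m)$ be a flow tree.
\begin{enumerate}[label=(\roman*)]
\item\label{en:upper} With an absolute constant $C$, for all $f\in L^1(m)+L^2(m)$ and $\lambda>0$,
\[
m\{|\Rz^*f|>\lambda\}\le C\int_T\frac{|f|}\lambda\log\Bigl(1+\frac{|f|}\lambda\Bigr)\,dm.
\]
\item\label{en:lower} Assume that $m$ is locally doubling and $\Lambda(T,m)=\infty$. If $\psi:[0,\infty)\to[0,\infty)$ is nondecreasing and
\[
m\{|\Rz^*f|>\lambda\}\le\int_T\frac{|f|}\lambda\,\psi\Bigl(\frac{|f|}\lambda\Bigr)\,dm
\]
for all finitely supported $f$ and all $\lambda>0$, then $\liminf_{t\to\infty}\psi(t)/\log t>0$.
\end{enumerate}
\end{theorem}

Integrating \ref{en:upper} against $\lambda^{p-1}\,d\lambda$ gives back the $L^p$-boundedness of $\Rz^*$ for $p\in(1,2)$ on every flow tree. Part \ref{en:upper} is a short consequence of the weak type $(1,1)$ of $\Rz$ and of the lifting method of \cite{LMSTV}, in the spirit of Yano's extrapolation \cite{Ya}; the main content of the theorem is the optimality.

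\smallskip

Let us describe the other proofs. Up to an integrable error, $\Rz^*$ sends an atom to a tail which decays like the inverse of the distance and has mean zero on each level. We truncate these tails and estimate their sum in $L^2$. This follows the approach to horizontal Riesz transforms of Gaudry and Sj\"ogren \cite{GS} and of \cite[Section 5]{LMSTV}. In the latter the pieces are exactly orthogonal, whereas the tails of overlapping atoms are not. We deal with this by truncating each tail at a depth which depends on all the atoms above it; stopping times were combined with $L^2$ estimates in a similar way by Christ \cite{Ch}.

For the upper bound in Theorem \ref{t:weak}, we split $\Rz^*f(y)$ at the scale $\delta(y)$. Below this scale the tree is a line and the operator is a truncated Hilbert transform. Above it we discard all cancellation and use a covering lemma for boxes, sorting averages by size as is done for sparse operators (see, e.g., \cite{DLR}). The lower bound uses the mechanism of the counterexamples of Hormozi and Liu, namely a nonnegative function carried by thin branches at many levels. Our task there is to find such branches, in the right number, from the size of $\Lambda$ alone.

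\smallskip

Section \ref{s:prelim} contains a series representation of $\Rz^*$ and the maximal inequalities that we need. Section \ref{s:positive} gives the proofs of Theorem \ref{t:hardy} and Theorem \ref{t:orlicz} \ref{en:upper}. Section \ref{s:weak} gives those of Theorem \ref{t:weak} and Theorem \ref{t:orlicz} \ref{en:lower}, followed by examples.

Throughout, $\NN$ includes $0$, $\chi_E$ is the characteristic function of $E$, and $\|\cdot\|_p$ is the norm of $L^p(m)$. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ are absolute.

\section{Flow trees and the Riesz transform}\label{s:prelim}

From now on $(T,m)$ is an arbitrary flow tree.

\subsection{Shift operators and punctured boundary}

Let $\Sigma f=f\circ\pred$. By the flow condition, $\Sigma$ is an isometry of every $L^p(m)$, its adjoint $\Sigma^*$ is a contraction of every $L^p(m)$, and $\Sigma^*\Sigma=I$. The powers of $\Sigma^*$ are
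\[
\Sigma^{*k}f(x)=\frac1{m(x)}\sum_{y\in\succ^k(x)}f(y)\,m(y).
\]
We have $\nabla=I-\Sigma$ and $\opL=I-\cA$, where $\cA=(\Sigma+\Sigma^*)/2$. Since $m(T)=\infty$, the operator $\opL$ is injective on $L^2(m)$. As $\|\nabla f\|_2^2=2\|\opL^{1/2}f\|_2^2$, there is a unique bounded operator $\Rz$ on $L^2(m)$ with $\Rz\opL^{1/2}=\nabla$, and its norm is $\sqrt2$.

Let $\Omega$ be the set of sequences $\omega=(\omega_n)_{n\in\ZZ}$ in $T$ with $\ell(\omega_n)=n$ and $\omega_{n+1}=\pred(\omega_n)$, and let $\Omega_x=\{\omega:\omega_{\ell(x)}=x\}$. The flow condition provides a measure $\nu$ on $\Omega$ with $\nu(\Omega_x)=m(x)$. If $f_\omega(n)=f(\omega_n)$, then, as in \cite[Section 3]{LMSTV},
\begin{equation}\label{eq:disint}
\int_Tf\,dm=\int_\Omega\sum_{n\in\ZZ}f_\omega(n)\,d\nu(\omega)\qquad\forall f\ge0.
\end{equation}

\subsection{A series for \texorpdfstring{$\Rz^*$}{R*}}

Let $c_0=\sqrt2/\pi$ and define
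\begin{align*}
\kappa(n)&=c_0\Bigl(\frac1{n+1/2}+\frac1{n+3/2}\Bigr),&&n\ge0,\\
\gamma(n)&=\kappa(n-1)-\kappa(n)=c_0\Bigl(\frac1{n-1/2}-\frac1{n+3/2}\Bigr),&&n\ge1.
\end{align*}
Both sequences are positive and decreasing, $\kappa(n)\approx(n+1)^{-1}$ and $\gamma(n)\approx n^{-2}$. By telescoping,
\begin{equation}\label{eq:telescope}
\sum_{k\ge1}\gamma(n+k)=\kappa(n),\qquad\sum_{k\ge0}\gamma(n+2k)=\frac{c_0}{n-1/2}.
\end{equation}
On $(T_q,\mu)$ the following formula is a rewriting of \cite[Corollary 2.5]{LMSTV}.

\begin{prop}\label{p:series}
Let
\[
\cP=\sum_{j\ge0}\kappa(j)\,\Sigma^j,\qquad\cN=\sum_{j\ge0}\sum_{k\ge1}\gamma(j+k)\,\Sigma^j\Sigma^{*k}.
\]
For all $f\in L^1(m)$ and $y\in T$,
\begin{equation}\label{eq:pointwise}
\cP|f|(y)+\cN|f|(y)\lesssim\|f\|_1/m(y),
\end{equation}
and $\Rz^*f=\cP f-\cN f$ for all $f\in L^1(m)\cap L^2(m)$.
\end{prop}

\begin{proof}
Since $m(\pred^j(y))\ge m(y)$, both $\sum_j\Sigma^j|f|(y)$ and, for each $j$, $\sum_k\Sigma^j\Sigma^{*k}|f|(y)$ are at most $\|f\|_1/m(y)$. As $\gamma$ is decreasing and summable, \eqref{eq:pointwise} follows.

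For $r\in(0,1)$ put $s=(1-r)/\sqrt{2r}$. From $\Sigma^*\Sigma=I$ we get $(I-r\Sigma^*)(I-r\Sigma)=2r(s^2+\opL)$, whence
\begin{equation}\label{eq:resolvent}
(s^2+\opL)^{-1}=2r\sum_{j,k\ge0}r^{j+k}\,\Sigma^j\Sigma^{*k}
\end{equation}
and
\[
(s^2+\opL)^{-1}\nabla^*=2r\sum_{j\ge0}r^j\Sigma^j-2r\sum_{j\ge0}\sum_{k\ge1}(r^{j+k-1}-r^{j+k})\,\Sigma^j\Sigma^{*k}.
\]
Since $\nabla^*=\opL^{1/2}\Rz^*$, the spectral theorem shows that $\frac2\pi\int_\eta^\infty(s^2+\opL)^{-1}\nabla^*f\,ds$ tends to $\Rz^*f$ in $L^2(m)$, hence pointwise, as $\eta\to0^+$. Now $\frac2\pi\,2r\,|ds|=c_0(r^{-1/2}+r^{1/2})\,dr$, and the $n$th moment of this measure on $(0,1)$ is $\kappa(n)$. Termwise integration, which is justified by \eqref{eq:pointwise}, concludes the proof.
\end{proof}

We use this formula to define $\Rz^*$ on $L^1(m)$, and hence on $L^1(m)+L^2(m)$. If $f_n\to f$ in the latter space, then $\Rz^*f_n\to\Rz^*f$ pointwise. By Fatou's lemma, it is therefore enough to prove our upper bounds for finitely supported functions and, in Theorem \ref{t:hardy}, for finite sums of atoms.

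\subsection{Maximal functions on \texorpdfstring{$\ZZ$}{Z} and \texorpdfstring{$T$}{T}}

The maximal truncated Hilbert transform and the Hardy--Littlewood maximal function on $\ZZ$ are of weak type $(1,1)$; see, e.g., \cite[Chapter 3]{Pe}. Since $1/(i+1/2)-1/i$ is summable over $i\neq0$, so is the operator
\begin{equation}\label{eq:Hstar}
H_*F(n)=\sup_{D\ge1}\biggl(\biggl|\sum_{|i|<D}\frac{F(n+i)}{i+1/2}\biggr|+\frac1D\sum_{|i|<D}|F(n+i)|\biggr).
\end{equation}

On $T$ we set, for integers $n\ge1$,
\[
U_n=\frac1n\sum_{j=0}^{n-1}\Sigma^j,\qquad V_n=U_n+U_nU_n^*,\qquad\cM f=\sup_{n\ge1}V_n|f|.
\]

\begin{prop}\label{p:maximal}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{en:maxweak} $m\{\cM f>\lambda\}\lesssim\|f\|_1/\lambda$ for all $f\in L^1(m)$ and $\lambda>0$;
\item\label{en:spread} if $g\ge0$ and $z\in Q(y,n+1)$, then $U_ng(y)\le2U_{2n}g(z)$ and $V_ng(y)\le4V_{2n}g(z)$.
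\end{enumerate}
\end{prop}

\begin{proof}
The Hopf--Dunford--Schwartz theorem \cite[Section 1.6]{Kr} states that, if $P$ is a positive contraction of both $L^1$ and $L^\infty$, then $f\mapsto\sup_N\frac1N\sum_{k<N}P^k|f|$ is of weak type $(1,1)$ with constant $1$. The choice $P=\Sigma$ takes care of $\sup_nU_n|f|$. Next, let $r=n/(n+1)$ in \eqref{eq:resolvent} and $\theta=1/(1+s^2)$. Then
\[
U_nU_n^*|f|\le4e^2(1-r)^2\sum_{j,k\ge0}r^{j+k}\Sigma^j\Sigma^{*k}|f|=4e^2(1-\theta)\sum_{k\ge0}\theta^k\cA^k|f|.
\]
An Abel mean is a convex combination of Ces\`aro means, so the choice $P=\cA$ completes the proof of \ref{en:maxweak}.

In \ref{en:spread}, the vertices $\pred^j(y)$, $j<n$, are among the vertices $\pred^j(z)$, $j<2n$. This gives the first inequality, and the second follows because $U_n^*g\le2U_{2n}^*g$.
\end{proof}

\section{Endpoint results for \texorpdfstring{$\Rz^*$}{R*} on arbitrary flow trees}\label{s:positive}

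\subsection{Boundedness from \texorpdfstring{$H^1$}{H1} to \texorpdfstring{$L^{1,\infty}$}{weak L1}}

Let $a$ be an atom associated with the box $Q(x,h)$, and let $\phi=\sum_{j\ge0}\Sigma^ja$. The function $\phi$ vanishes outside $\{y:y\le x\}$, and $|\phi|\le1/m(x)$. Moreover, for every $n\ge h$,
\begin{equation}\label{eq:phi}
\int_{\succ^n(x)}\phi\,dm=\int_Ta\,dm=0,\qquad\phi(y)=\phi(z)\quad\text{if }y\le z\in\succ^n(x).
\end{equation}
For $n\ge2h$ we define the \emph{tail}
\[
\tau_na(y)=\begin{cases}\kappa(d(x,y))\,\phi(y)&\text{if }y\le x\text{ and }d(x,y)\ge n,\\0&\text{otherwise.}\end{cases}
\]
It belongs to $L^2(m)$, but in general not to $L^1(m)$.

\begin{lemma}\label{l:tail}
With the above notation, $\|\Rz^*a-\tau_{2h}a\|_1\lesssim1$.
\end{lemma}

\begin{proof}
Let $Q=Q(x,h)$ and $Q'=Q(x,2h)$. On $Q'$ the tail vanishes, and
\[
\|\chi_{Q'}\Rz^*a\|_1\le m(Q')^{1/2}\sqrt2\,\|a\|_2\le2.
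\]
Outside $Q'$ we estimate $\cP a-\tau_{2h}a$ and $\cN a$ separately.

The first of these functions vanishes outside $\{y:y\le x\}$. If $y\in\succ^n(x)$ and $n\ge2h$, then only the indices $j\in(n-h,n]$ contribute to $\cP a(y)$, so
\[
|\cP a(y)-\kappa(n)\phi(y)|\le\frac{\kappa(n-h)-\kappa(n)}{m(x)}.
\]
Hence the integral of $|\cP a-\tau_{2h}a|$ over $T\setminus Q'$ is at most $\sum_{h\le n<2h}\kappa(n)\lesssim1$.

Now write $\cN a=\sum_{j\ge0}\Sigma^jv_j$, where $v_j=\sum_{k\ge1}\gamma(j+k)\Sigma^{*k}a$ is supported in $Q\cup\{\pred^i(x):i\ge1\}$. On $Q$ only the indices $k<h$ contribute, so $\|\chi_Qv_j\|_1\le h\gamma(j+1)$. Also, $\Sigma^j(\chi_Qv_j)$ is supported in $Q'$ when $j<h$. Thus the contribution of the functions $\chi_Qv_j$ to the integral of $|\cN a|$ over $T\setminus Q'$ is at most $h\sum_{j\ge h}\gamma(j+1)=h\kappa(h)\lesssim1$.

Finally, the numbers $\alpha_l=\int_{\succ^l(x)}a\,dm$, $0\le l<h$, satisfy $|\alpha_l|\le1/h$ and $\sum_l\alpha_l=0$. So, for $z=\pred^i(x)$ with $i\ge1$,
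\[
m(z)\,|v_j(z)|=\biggl|\sum_{l<h}\gamma(i+j+l)\,\alpha_l\biggr|\le\frac1h\sum_{l<h}\bigl[\gamma(i+j+l)-\gamma(i+j+h)\bigr].
\]
Summing first in $i\ge1$ and then in $j\ge0$, we obtain
\[
\sum_{j\ge0}\|\chi_{T\setminus Q}\,v_j\|_1\le\frac1h\sum_{l<h}\sum_{j\ge0}\bigl[\kappa(j+l)-\kappa(j+h)\bigr]=\frac1h\sum_{n<h}(n+1)\kappa(n)\lesssim1.
\]
Since $\Sigma$ is an isometry of $L^1(m)$, the proof is complete.
\end{proof}

As $L^{1,\infty}$ is not normable, a uniform bound on atoms does not imply Theorem \ref{t:hardy}. The essential step is the following estimate for sums of tails.

\begin{prop}\label{p:tails}
Let $a_i$ be finitely many atoms, associated with boxes $Q_i=Q(x_i,h_i)$, and let $c_i>0$. Then, for all $\lambda>0$,
\[
m\biggl\{\biggl|\sum_ic_i\,\tau_{2h_i}a_i\biggr|>\lambda\biggr\}\lesssim\frac1\lambda\sum_ic_i.
\]
\end{prop}

\begin{proof}
Put $w_i=c_i/m(x_i)$ and $W=\sum_iw_i\chi_{\{x_i\}}$, so that $\|W\|_1=\sum_ic_i$. Let $n_i$ be the least integer such that $n_i\ge2h_i$ and
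\begin{equation}\label{eq:stop}
U_nW(x_i)\le\lambda\qquad\forall n\ge n_i.
\end{equation}
It exists because $W$ has finite support. Let $X=\{\cM W>\lambda/2\}$. By Proposition \ref{p:maximal} \ref{en:maxweak}, $m(X)\lesssim\lambda^{-1}\sum_ic_i$. If $n_i>2h_i$, then $U_{n_i-1}W(x_i)>\lambda$, and so $Q(x_i,n_i)\subseteq X$ by Proposition \ref{p:maximal} \ref{en:spread}. Therefore, outside $X$, each $c_i\tau_{2h_i}a_i$ coincides with $S_i=c_i\tau_{n_i}a_i$. By Chebyshev's inequality, it suffices to show that
\begin{equation}\label{eq:L2}
\Bigl\|\sum_iS_i\Bigr\|_2^2\lesssim\lambda\sum_ic_i.
\end{equation}

If $x_i$ and $x_j$ are not comparable, then $S_i$ and $S_j$ have disjoint supports. Suppose that $x_j\le x_i$. If $x_j\notin Q_i$, then, by \eqref{eq:phi}, on each set $\succ^n(x_j)$ the function $S_i$ is constant and $S_j$ has integral zero. Hence $\langle S_i,S_j\rangle=0$. If $x_j\in Q_i$, then $S_iS_j$ can be nonzero on $\succ^n(x_j)$ only when $n\ge n_j$ and $n\ge n_i-h_i\ge h_i$, and there $|S_iS_j|\le w_iw_j\kappa(n)^2$. Since $m(\succ^n(x_j))=m(x_j)$, we conclude that
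\begin{equation}\label{eq:pairs}
\Bigl\|\sum_iS_i\Bigr\|_2^2\lesssim\sum_{(i,j)\,:\,x_j\in Q_i}\frac{w_i\,c_j}{\max\{n_j,h_i\}}.
\end{equation}

Consider first the pairs with $h_i\le n_j$, and fix $j$. For these pairs $x_i=\pred^l(x_j)$ with $l<n_j$. So the sum of the corresponding $w_i$ is at most $n_jU_{n_j}W(x_j)\le n_j\lambda$. These pairs contribute at most $\lambda\sum_jc_j$ to \eqref{eq:pairs}.

For the remaining pairs fix $i$, and let $J_i=\{j:x_j\in Q_i,\ n_j<h_i\}$. By the flow condition,
\[
\sum_{j\in J_i}c_j=\sum_{y\in\succ^{h_i-1}(x_i)}m(y)\sum_{j\in J_i\,:\,x_j\ge y}w_j.
\]
If the inner sum is not empty, choose an index $j_0$ in it for which $\ell(x_{j_0})$ is minimal. All the vertices $x_j$ in that sum have the form $\pred^l(x_{j_0})$ with $l<h_i$. So the inner sum is at most $h_iU_{h_i}W(x_{j_0})$, which is at most $h_i\lambda$ by \eqref{eq:stop}, because $h_i>n_{j_0}$. It follows that $\sum_{j\in J_i}c_j\le\lambda h_i\,m(x_i)$. Thus the remaining pairs contribute at most $\lambda\sum_iw_im(x_i)=\lambda\sum_ic_i$, and \eqref{eq:L2} is proved.
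\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hardy}]
Let $f=\sum_ic_ia_i$ be a finite sum of atoms. After multiplying the atoms by unimodular constants, we may assume that $c_i>0$. Write
\[
\Rz^*f=\sum_ic_i(\Rz^*a_i-\tau_{2h_i}a_i)+\sum_ic_i\,\tau_{2h_i}a_i.
\]
Lemma \ref{l:tail} controls the first sum in $L^1(m)$, and Proposition \ref{p:tails} controls the second in $L^{1,\infty}(m)$. This proves the inequality.

If $x\in\cB$, there is a nonzero atom $a$ supported in $\succ(x)$. Then $\Sigma^*a=0$, so $\Rz^*a=\sum_j\kappa(j)\Sigma^ja$. The functions $\Sigma^ja$ have disjoint supports and the same distribution as $a$. Hence $\liminf_{\lambda\to0^+}\lambda\,m\{|\Rz^*a|>\lambda\}>0$, and $\Rz^*a\notin L^{1,r}(m)$ for $r<\infty$.
\end{proof}

\begin{remark}\label{r:horizontal}
Let $\varepsilon$ be a bounded function with $\Sigma^*\varepsilon=0$. The adjoint of the horizontal Riesz transform of \cite[Section 5]{LMSTV} is $\Rz_\varepsilon^*f=\Rz^*(\overline\varepsilon\,\Sigma f)$. Each $\overline\varepsilon\chi_{\succ(x)}$ is a multiple of an atom associated with $Q(x,2)$, so $\|\overline\varepsilon\,\Sigma f\|_{H^1(m)}\le2\|\varepsilon\|_\infty\|f\|_1$. Thus the weak type $(1,1)$ of $\Rz_\varepsilon^*$ \cite[Theorem 5.5]{LMSTV} corresponds to the case of Theorem \ref{t:hardy} in which all boxes have height $2$.
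\end{remark}

\subsection{The \texorpdfstring{$L\log L$}{L log L} inequality}

The next statement is known \cite[Corollary 6.5]{BHV}. For completeness we include a proof, by the obstacle method of \cite{OSS,BHV}.

\begin{lemma}\label{l:Rweak}
For all finitely supported $f$ and all $\lambda>0$, $m\{|\Rz f|>\lambda\}\lesssim\|f\|_1/\lambda$.
\end{lemma}

\begin{proof}
We may assume that $f\ge0$. By the binomial series, $\opL^{1/2}=I-P$, where $P$ is a convex combination of powers of $\cA$. For $\eta>0$, the map $u\mapsto(1+\eta)^{-1}(f+Pu-\lambda)_+$ is a strict contraction of the real space $L^1(m)\cap L^2(m)$. Let $u\ge0$ be its fixed point, and set
\[
g=f-(\eta+\opL^{1/2})u=\min\{f+Pu,\lambda\}.
\]
Then $0\le g\le\lambda$, $\|g\|_1\le\|f\|_1$, and $g=\lambda$ on $\{u>0\}$. The operator $\Rz_\eta=\nabla(\eta+\opL^{1/2})^{-1}$ has norm at most $\sqrt2$ on $L^2(m)$, and $\Rz_\eta f=\nabla u+\Rz_\eta g$. Hence
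\[
m\{|\Rz_\eta f|>\lambda\}\le2m\{u>0\}+2\lambda^{-2}\|g\|_2^2\le4\|f\|_1/\lambda.
\]
Since $\Rz_\eta f\to\Rz f$ in $L^2(m)$ as $\eta\to0^+$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orlicz} \ref{en:upper}]
We may assume that $\lambda=1$ and that $f$ is finitely supported. If a linear operator $S$ is of weak type $(1,1)$ and bounded on $L^2$, then splitting a function $F$ at height $t$ shows that the measure of $\{|SF|>t\}$ is at most a constant times
\begin{equation}\label{eq:min}
\int\min\{|F|/t,\,|F|^2/t^2\}.
\end{equation}
So, by Lemma \ref{l:Rweak}, $m\{|\Rz f|>1/2\}\lesssim\int_T|f|\log(1+|f|)\,dm$. It remains to estimate $g=(\Rz^*-\Rz)f$.

When we subtract its adjoint from the series in Proposition \ref{p:series}, the terms with $j,k\ge1$ cancel. As in \cite[Section 4]{LMSTV}, we are left with
\[
g=\sum_{j\ge1}\kappa(j-1)\,(\Sigma^j-\Sigma^{*j})f,\qquad\text{that is,}\qquad g(y)=\frac1{m(y)}\int_{\Omega_y}\widetilde Hf_\omega(\ell(y))\,d\nu(\omega),
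\]
where $\widetilde HF(n)=\sum_{j\ge1}\kappa(j-1)[F(n+j)-F(n-j)]$. The discrete Hilbert transform $\widetilde H$ is of weak type $(1,1)$ and bounded on $\ell^2(\ZZ)$ \cite[Proposition 2.3]{LMSTV}. By Jensen's inequality and \eqref{eq:disint},
\[
m\{|g|>1/2\}\le4\int_T(|g|-1/4)_+\,dm\le4\int_\Omega\int_{1/4}^\infty\#\{n:|\widetilde Hf_\omega(n)|>t\}\,dt\,d\nu(\omega).
\]
We conclude by \eqref{eq:min} and \eqref{eq:disint}, since $\int_{1/4}^\infty\min\{u/t,u^2/t^2\}\,dt\lesssim u\log(1+u)$ for all $u\ge0$.
\end{proof}

\section{Branching and weak type \texorpdfstring{$(1,1)$}{(1,1)}}\label{s:weak}

If $\cB=\emptyset$, then $\Rz^*$ is the adjoint of the discrete Riesz transform on $\ZZ$, and Theorem \ref{t:weak} is classical \cite[Proposition 2.3]{LMSTV}. In this section we assume that $\cB\ne\emptyset$. Then $\delta$ takes values in the positive integers, and $|\delta(y)-\delta(z)|\le d(y,z)$.

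\subsection{A covering lemma}

It is convenient to replace the mean in the definition of $\Lambda=\Lambda(T,m)$ by a quantile, as in the John--Str\"omberg description of $BMO$ \cite{St}. Let $\beta$ be the least integer $t\ge1$ such that
\begin{equation}\label{eq:beta}
m\{y\in Q(x,h):2^t\delta(y)\le h\}\le\tfrac14\,m(Q(x,h))\qquad\forall x\in T,\ h\ge1,
\end{equation}
and let $\beta=\infty$ if there is no such integer. For $G\subseteq T$ and $t\in\NN$, put
\[
E_t(G)=\{y\in T:Q(y,2^t\delta(y))\subseteq G\}.
\]

\begin{lemma}\label{l:cover}
If $\beta<\infty$, then $m(E_{k(\beta+3)}(G))\le2^{-k}m(G)$ for all $G\subseteq T$ and $k\in\NN$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:half}
m(E_{\beta+1}(G))\le m(G)/2.
\end{equation}
Let $E$ be a finite subset of $E_{\beta+1}(G)$. For $y\in E$, let $h_y$ be the power of $2$ such that $2^\beta\delta(y)\le h_y<2^{\beta+1}\delta(y)$, and let $Q_y=Q(y,h_y)$. Then $h_y\ge2$ and $Q_y\subseteq G$. Go through $E$ in order of nonincreasing $h_y$ and, for equal $h_y$, of nonincreasing level. Select a vertex if it does not lie in $Q_z$ for any previously selected $z$.

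Every $y\in E$ lies in $Q_z$ for some selected $z$ with $h_z\ge h_y\ge2^\beta\delta(y)$. By \eqref{eq:beta},
\[
m(E)\le\frac14\sum_{z\text{ selected}}m(Q_z)=\frac12\sum_{z\text{ selected}}m(Q_z^-),
\]
where $Q_z^-=Q_z\setminus Q(z,h_z/2)$. We claim that these sets are pairwise disjoint. Suppose that $z$ is selected before $z'$ and that $v\in Q_z^-\cap Q_{z'}^-$. Both $z$ and $z'$ lie above $v$, and $z'\notin Q_z$, so $z'>z$. The order of selection then forces $h_{z'}\le h_z/2$. Thus $d(v,z')>d(v,z)\ge h_z/2\ge h_{z'}$, a contradiction. Hence $m(E)\le m(G)/2$, and \eqref{eq:half} follows.

Next, if $z\in Q(y,2^t\delta(y))$, then $\delta(z)\le2^{t+1}\delta(y)$, and therefore $Q(z,2^{t'}\delta(z))\subseteq Q(y,2^{t+t'+2}\delta(y))$. This shows that
\[
E_{t+t'+2}(G)\subseteq E_t(E_{t'}(G))\qquad\forall t,t'\in\NN.
\]
Since $E_0(G)\subseteq G$, the lemma follows from \eqref{eq:half} by induction on $k$, taking $t=\beta+1$ and $t'=k(\beta+3)$.
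\end{proof}

\begin{corollary}\label{c:beta}
We have $\beta\le4\Lambda+1$ and $\Lambda\le4(\beta+3)$. In particular, $\beta\approx1+\Lambda$.
\end{corollary}

\begin{proof}
By Chebyshev's inequality, \eqref{eq:beta} holds for every positive integer $t\ge4\Lambda$. Conversely, let $\beta<\infty$. If $y\in Q(x,h)$ and $2^{k(\beta+3)}\delta(y)\le h$, then $y\in E_{k(\beta+3)}(Q(x,2h))$. By Lemma \ref{l:cover}, these vertices form a set of measure at most $2^{1-k}m(Q(x,h))$. Hence $\Lambda\le(\beta+3)\sum_{k\ge0}2^{1-k}$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{p:upper}
We have $\|\Rz^*\|_{L^1(m)\to L^{1,\infty}(m)}\lesssim\beta$.
\end{prop}

\begin{proof}
Assume that $\beta<\infty$, and let $f$ be finitely supported. By Proposition \ref{p:series},
\[
\Rz^*f(y)=\sum_{j,k\ge0}\rho_{j,k}\,\Sigma^j\Sigma^{*k}f(y),
\]
where $\rho_{j,0}=\kappa(j)$ and $\rho_{j,k}=-\gamma(j+k)$ for $k\ge1$. Let $g_0(y)$ be the sum of the terms with $j+k<d(y,\cB)$, and let $g_1(y)$ be the sum of the others.

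Let $y=\omega_n$ with $\omega\in\Omega$, and let $D=d(y,\cB)$. If $D=0$, then $g_0(y)=0$. Otherwise, each vertex $\omega_{n+i}$ with $|i|<D$ has a single successor, so $\Sigma^j\Sigma^{*k}f(y)=f_\omega(n+j-k)$ whenever $j+k<D$. By \eqref{eq:telescope}, for $|i|<D$,
\[
\sum_{j-k=i}\rho_{j,k}=\frac{c_0}{i+1/2},\qquad\sum_{j-k=i,\ j+k\ge D}|\rho_{j,k}|\le\frac{c_0}{D-1/2}.
\]
Consequently $|g_0(\omega_n)|\lesssim H_*f_\omega(n)$ for all $\omega$ and $n$, where $H_*$ is as in \eqref{eq:Hstar}. By \eqref{eq:disint},
\begin{equation}\label{eq:g0}
m\{|g_0|>\lambda\}\lesssim\|f\|_1/\lambda\qquad\forall\lambda>0.
\end{equation}

We turn to $g_1$. To each pair $(j,k)$ with $j+k+1\ge\delta(y)$ we assign the least number $n=2^s\delta(y)$, $s\in\NN$, such that $n\ge j+k+1$. Then $j,k<n\le2(j+k+1)$. So $|\rho_{j,k}|\lesssim n^{-1}$ if $k=0$, and $|\rho_{j,k}|\lesssim n^{-2}$ if $k\ge1$. Hence
\begin{equation}\label{eq:g1}
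|g_1(y)|\lesssim\sum_{s\ge0}V_{2^s\delta(y)}|f|(y).
\end{equation}
Fix $\lambda>0$. For $l\in\NN$, let $G_l=\{\cM f>2^{-l}\lambda\}$ and $t_l=2l(\beta+3)$, and set $X=\bigcup_lE_{t_l}(G_l)$. By Lemma \ref{l:cover} and Proposition \ref{p:maximal} \ref{en:maxweak},
\[
m(X)\le\sum_{l\ge0}4^{-l}m(G_l)\lesssim\|f\|_1/\lambda.
\]
If $y\notin X$ and $s\ge t_l$, then $Q(y,2^s\delta(y))$ contains a vertex outside $G_l$. Proposition \ref{p:maximal} \ref{en:spread} then gives $V_{2^s\delta(y)}|f|(y)\le2^{2-l}\lambda$. Therefore, for $y\notin X$, the sum in \eqref{eq:g1} is at most
\[
\sum_{l\ge0}(t_{l+1}-t_l)\,2^{2-l}\lambda=16(\beta+3)\lambda.
\]
This shows that $\|g_1\|_{L^{1,\infty}(m)}\lesssim\beta\|f\|_1$, which together with \eqref{eq:g0} proves the proposition.
\end{proof}

\subsection{Negative endpoint results for \texorpdfstring{$\Rz^*$}{R*}}

Both remaining assertions come from one construction.

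\begin{prop}\label{p:lower}
There is an absolute constant $c>0$ with the following property. For every integer $J\ge8$ with $4J<\beta$, there is a nonzero, finitely supported $f\ge0$ such that
\[
m\{|\Rz^*f|>cJ\}\ge\|f\|_1/128.
\]
If $C_m=\sup_xm(\pred(x))/m(x)$ is finite, then moreover $\|f\|_\infty\le2C_m4^J$.
\end{prop}

\begin{proof}
Let $N=2^J$. Since \eqref{eq:beta} fails for $t=4J$, there is a box $Q(x,h)$ such that the set $S=\{y\in Q(x,h):N^4\delta(y)\le h\}$ has measure greater than $h\,m(x)/4$. In particular $h\ge N^4$. Put $b=\lceil h/N\rceil$, $Q=Q(x,Nb)$ and $Q'=Q(x,2Nb)$. As $h\le Nb\le2h$,
\[
S\subseteq Q,\qquad m(S)\ge m(Q)/8,\qquad\delta\le b/N^3\ \text{ on }S.
\]
Let $Z_0=\bigcup_{0\le i<N}\succ^{ib}(x)$. The boxes $Q(z,b)$, $z\in Z_0$, form a partition of $Q$. Let $Z$ be the set of those $z\in Z_0$ for which $\#\succ^b(z)\ge N^2$.

\smallskip
\emph{Step 1: the set $Z$ is large.} Let $z\in Z_0\setminus Z$ and $v\in\succ^{b-1}(z)$, and consider the path from $z$ to $v$. If it contains $k$ branching vertices, then $\#\succ^b(z)\ge k+1$, so $k\le N^2-2$. A geodesic can leave the path only at a branching vertex or at an endpoint. Hence every vertex of $S$ on the path is within distance $b/N^3-1$ of one of these at most $N^2$ points. So the path contains at most $2b/N$ vertices of $S$. Summing over $v$ with weights $m(v)$ gives $m(S\cap Q(z,b))\le(2/N)\,m(Q(z,b))$. Therefore the function $g=b\chi_Z$ satisfies
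\begin{equation}\label{eq:gnorm}
m(Q)\ge\|g\|_1=\sum_{z\in Z}m(Q(z,b))\ge m(S)-\frac2N\,m(Q)\ge\frac{m(Q)}{16}.
\end{equation}

\smallskip
\emph{Step 2: the averages of $g$ are large at many scales.} Let $\mathcal S=\{2^sb:0\le s\le J-5\}$ and $F=\sum_{n\in\mathcal S}U_nU_n^*g$. The function $g$ is bounded by $b$ and supported on every $b$th level, and $b$ divides each $n\in\mathcal S$. Hence $U_n^*g\le1$, and $0\le F\le J-4$. For $n\in\mathcal S$ we have $U_n^*\chi_{Q'}\ge\chi_Q$ and $U_n\chi_Q\ge\chi_{Q\setminus Q(x,n)}$. Thus
\[
\int_{Q'}U_nU_n^*g\,dm=\langle g,U_nU_n^*\chi_{Q'}\rangle\ge\|g\|_1-n\,m(x)\ge\frac{m(Q)}{32},
\]
by \eqref{eq:gnorm} and because $n\le Nb/32$. Let $Y=\{y\in Q':F(y)>(J-4)/128\}$. Since $m(Q')=2m(Q)$,
\[
\frac{m(Q)}{32}\le\frac1{J-4}\int_{Q'}F\,dm\le m(Y)+\frac{m(Q)}{64},
\]
so $m(Y)\ge m(Q)/64$.

\smallskip
\emph{Step 3: moving the mass of $g$ to thin branches.} If $z\in Z$, then some vertex of $\succ^b(z)$ has measure at most $m(z)/N^2$. On the path from $z$ to such a vertex, let $z'$ be the first vertex with $m(z')\le m(z)/N^2$. Then $1\le d(z,z')\le b$. Define
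\[
f=\sum_{z\in Z}\frac{m(z)}{m(z')}\,\chi_{Q(z',b)}.
\]
The term of index $z$ has integral $b\,m(z)$ and is supported in $Q(z,2b)\setminus\{z\}$. In particular $\|f\|_1=\|g\|_1$, and at each vertex at most two terms are nonzero. The choice of $z'$ gives $m(z)/m(z')\le C_mN^2$, whence the bound for $\|f\|_\infty$.

If $n\in\mathcal S$, $v\in T$ and $z\in Z\cap Q(v,n)$, then the term of index $z$ is supported in $Q(v,3n)\setminus\{v\}$. Consequently $\sum_{0\le k<n}\Sigma^{*k}g\le\sum_{1\le k<3n}\Sigma^{*k}f$, and
\[
F\le\sum_{j\ge0}\sum_{k\ge1}\biggl(\sum_{n\in\mathcal S\,:\,4n>j+k}\frac1{n^2}\biggr)\Sigma^j\Sigma^{*k}f\lesssim\cN f.
\]
On the other hand, $\cP f$ vanishes outside $X=\{y:y\le z'\text{ for some }z\in Z\}$. The intersection of $X$ with any level has measure at most $\sum_{z\in Z}m(z')\le m(x)/N$, so $m(X\cap Q')\le2m(Q)/N\le m(Q)/128$.

On $Y\setminus X$ we thus have $|\Rz^*f|=\cN f\gtrsim F\gtrsim J$, and $m(Y\setminus X)\ge m(Q)/128\ge\|f\|_1/128$.
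\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
By Corollary \ref{c:beta} and Proposition \ref{p:upper}, it remains to show that the weak type norm of $\Rz^*$ is $\gtrsim\beta$. If $\beta>32$, this follows from Proposition \ref{p:lower} with $J=\lceil\beta/4\rceil-1$, or with $J\to\infty$ when $\beta=\infty$. If $\beta\le32$, take any $x\in T$ and $y=\pred(x)$. Then
\[
|\Rz^*\chi_{\{x\}}(y)|=\cN\chi_{\{x\}}(y)\ge\gamma(1)\,m(x)/m(y),
\]
so the weak type norm is at least $\gamma(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orlicz} \ref{en:lower}]
By Corollary \ref{c:beta}, $\beta=\infty$. For an integer $J\ge\max\{8,1/c\}$, apply the assumed inequality to the function of Proposition \ref{p:lower}, with $\lambda=cJ$. We obtain
\[
\frac{\|f\|_1}{128}\le\frac{\|f\|_1}{cJ}\,\psi(2C_m4^J).
\]
Thus $\psi(2C_m4^J)\ge cJ/128$ for all large $J$, and the conclusion follows because $\psi$ is nondecreasing.
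\end{proof}

\subsection{Examples}\label{ss:examples}

When branching depends only on the level, Theorem \ref{t:weak} takes a simple form. Call a set $A\subseteq\ZZ$ \emph{porous} if there is an integer $K\ge2$ such that, among any $K$ adjacent intervals of $\ZZ$ of equal length, at least one does not meet $A$.

\begin{corollary}\label{c:levels}
Suppose that $\cB=\ell^{-1}(A)$ for a nonempty set $A\subseteq\ZZ$. Then, whatever the degrees and the flow measure, $\Rz^*$ is of weak type $(1,1)$ if and only if $A$ is porous.
\end{corollary}

\begin{proof}
Here $\delta(y)=1+\operatorname{dist}(\ell(y),A)$, and all the levels of a box have the same measure. If $A$ is not porous, then for every $K$ there are $r\ge1$ and $Kr$ consecutive levels on which $\delta\le r$. So $\Lambda\ge\log_2K$ for all $K$.

Suppose that $A$ is porous with constant $K$. By induction, among $K^k$ adjacent intervals of equal length, at most $(K-1)^k$ meet $A$. Choose $k$ with $3(K-1)^k+2\le K^k/8$, and $t$ with $2^t\ge K^k$. We check \eqref{eq:beta}, which is trivial for $h<2^t$. For $h\ge2^t$, cover the levels of the box by $K^k$ adjacent intervals of length $r=\lceil h/K^k\rceil\le2h/K^k$. A level on which $2^t\delta\le h$ is at distance less than $r$ from $A$. So its interval is the first or the last one, or meets $A$, or is adjacent to one of the intervals that meet $A$. There are at most $(3(K-1)^k+2)r\le h/4$ such levels. Hence $\beta\le t$.
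\end{proof}

\begin{remark}
The set $A_1$ of natural numbers whose ternary digits are all $0$ or $2$ is porous, and has about $n^{\log_32}$ elements in $[0,n]$. The set $A_2$ of perfect squares has only about $n^{1/2}$ elements in $[0,n]$, but is not porous, as its gaps in $[0,n]$ have length $O(n^{1/2})$. Give each branching vertex two successors of equal measure. Then $\Rz^*$ is of weak type $(1,1)$ on the tree associated with $A_1$, but not on the tree associated with $A_2$, although the latter has the slower volume growth. In the case of $A_1$, the weak type bound persists, with the same constant, for arbitrarily large and even unbounded degrees.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, preprint (2026), arXiv:2612.06870.

\bibitem{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. (2) \textbf{128} (1988), 19--42.

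\bibitem{DLR} C. Domingo-Salazar, M. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

\bibitem{GS} G. Gaudry and P. Sj\"ogren, \emph{Haar-like expansions and boundedness of a Riesz operator on a solvable Lie group}, Math. Z. \textbf{232} (1999), 241--256.

\bibitem{HS} W. Hebisch and T. Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. \textbf{245} (2003), 37--61.

\bibitem{Kr} U. Krengel, \emph{Ergodic theorems}, de Gruyter, Berlin, 1985.

\bibitem{LMSTV} M. Levi, A. Martini, F. Santagati, A. Tabacco and M. Vallarino, \emph{Riesz transform for a flow Laplacian on homogeneous trees}, J. Fourier Anal. Appl. \textbf{29} (2023), Paper No. 15; arXiv:2107.06620.

\bibitem{LSTV} M. Levi, F. Santagati, A. Tabacco and M. Vallarino, \emph{Analysis on trees with nondoubling flow measures}, Potential Anal. \textbf{58} (2023), 731--759.

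\bibitem{Liu} J. Liu, \emph{Endpoint behaviour of vertical and horizontal Riesz transforms for the flow Laplacian on homogeneous trees}, preprint (2026), arXiv:2611.24683.

\bibitem{MSTV} A. Martini, F. Santagati, A. Tabacco and M. Vallarino, \emph{Riesz transform and spectral multipliers for the flow Laplacian on nonhomogeneous trees}, Rev. Mat. Iberoam. \textbf{41} (2025), 2221--2282.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, preprint (2026), arXiv:2608.18068.

\bibitem{Pe} K. Petersen, \emph{Ergodic theory}, Cambridge University Press, Cambridge, 1983.

\bibitem{St} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\bibitem{Ya} S. Yano, \emph{Notes on Fourier analysis. XXIX. An extrapolation theorem}, J. Math. Soc. Japan \textbf{3} (1951), 296--305.

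\end{thebibliography}

\end{document}
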